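\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\title{Mutual statistics, charge unbinding, and\\ the multi-layered quantum Hall effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We derive the fractional mutual statistics of quasi-holes from the multi-layered
Halperin wavefunctions, assuming neither plasma screening nor a spectral gap. If the
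coupling matrix $K$ satisfies an explicit arithmetic condition, the statistical Berry
phase of a hole in layer $a$ encircling a hole in layer $b$, averaged logarithmically
over the radius of the loop, tends to $2\pi(K^{-1})_{ab}$, uniformly in the number of
electrons. Exchange phases and layer-resolved charges are obtained in the same sense.
The condition holds for the $(3,3,1)$ bilayer, for the trilayer at $\nu=5/7$, and for
the analogous stack with any number of layers.
\end{abstract}

\section{Introduction}

Two distinguishable excitations of a planar system can pick up a fractional phase when
one is carried around the other. Wilczek \cite{Wilczek} argued that this mutual
statistics occurs in the bilayered Hall fluid at $\nu=1/2$ \cite{exp}. Ting \cite{Ting}
arrived at it from the braid group of a multi-sheeted surface, and also considered
stacks of many layers, including a trilayer at $\nu=5/7$. A trilayer state at this
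filling has recently been reported \cite{Wang}.

Let $K$ be a symmetric, positive definite $M\times M$ matrix of non-negative integers.
With $\one=(1,\dots,1)$, the layer densities and the filling factor are
\[
\rho=K^{-1}\one/\pi,\qquad \nu=\one\cdot K^{-1}\one ,
\]
and we assume that all $\rho_a>0$. Electron $i$ has position $z_i$ and lies in layer
$a_i$. The wavefunction of Laughlin and Halperin \cite{Laughlin,Halperin}, with
quasi-holes of types $q_s\in\Z_{\ge0}^M$ at the points $\eta_s$, is
\begin{equation}\label{psi}
\Psi_\eta=\prod_{s,i}(z_i-\eta_s)^{q_{s,a_i}}\prod_{i<j}(z_i-z_j)^{K_{a_ia_j}}
\,e^{-\sum_i|z_i|^2/2}.
\end{equation}
The elementary hole in layer $a$ has $q=\be_a$, the $a$-th basis vector. Chern--Simons
theory \cite{WenZee} predicts the charges and statistical parameters
\[
Q_s=\one\cdot K^{-1}q_s,\qquad \theta_{st}=q_s\cdot K^{-1}q_t .
\]

In \cite{Ting} the statistics is read from the exponents of a trial function. The
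physical quantity, however, is the Berry phase \cite{ASW}, and this depends on the norm
of (\ref{psi}). The usual calculation treats the squared norm as the partition function
of a plasma with $M$ kinds of charge and assumes that every kind is screened
\cite{GM,dGRG}. The role of this hypothesis is explained in \cite{BGN}.

The rigorous results on screening that we know of concern one layer or special solvable
models. For the filled Landau level the norm is given by random matrix theory
\cite{WW,LLR}. The one-component plasma screens smooth charges at all temperatures
\cite{LS,BBNY} and has a fluid phase at high temperature \cite{BL}. A two-species plasma
on the circle is solved in \cite{FSi}. On the Hamiltonian side, a spectral gap has been
proved for the Laughlin state at $\nu=1/3$ \cite{gap}. For several layers, Dupont and
Klevtsov \cite{DK} find $K^{-1}$ in the Chern character of the quasi-hole bundle. As they
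point out, a Chern class does not in general determine a holonomy.

Several layers present a new difficulty. In one layer a charge can be screened by slightly
compressing the fluid. A hole in one layer of a bilayer calls for a change of
\emph{composition}, which no common displacement of the electrons can produce. In this
channel the plasma could be a dielectric, as the two-component Coulomb gas is at low
temperature \cite{KT,FS}. We exclude this possibility under the following condition.
Measure distances in $\R^M$ by the quadratic form $w\cdot Kw$.

\begin{quote}
Start from the line $\R\rho$. Adjoin any vector of $\Z^M$ whose squared distance from
the current subspace is at most $2$, and repeat as long as the subspace grows. Call the
result $W_K$. We say that $K$ is \emph{unbound} if $W_K=\R^M$.
\end{quote}

The order of the steps does not matter, since distances decrease as the subspace grows.
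The squared distance of $\be_a$ from $\R\rho$ is $K_{aa}-1/\nu$, so $K$ is certainly
unbound if $K_{aa}\le2+1/\nu$ for all $a$.

Let $\Omega(r)$ be the Berry phase when hole 1 goes once around hole 2 on a circle of
radius $r$. Our main result is that, for unbound $K$,
\begin{equation}\label{main}
\frac1{\log d}\int_1^d\big(\Omega(r)+2\pi Q_1r^2\big)\frac{dr}r
\longrightarrow2\pi\theta_{12}\qquad(d\to\infty),
\end{equation}
uniformly in the number of electrons. The term $2\pi Q_1r^2$ removes the Aharonov--Bohm
phase. For arbitrary $K$, (\ref{main}) holds whenever $K^{-1}q_1\in W_K$.

The central step is a rigorous form, for this plasma, of the energy--entropy argument of
Kosterlitz and Thouless \cite{KT} and of the stiffness bound of Nelson and Kosterlitz
\cite{NK}. We also borrow the local representation of the Coulomb interaction by a
fluctuating field \cite{MR}, the use of superadditive quantities in homogenization
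\cite{AKM}, transport of particles \cite{LS,BBNY}, subharmonicity estimates
\cite{Ameur,Thoma}, and induction on scales for local bounds \cite{local}.

Section 2 introduces the plasma and proves local bounds for it. In section 3 we define
the stiffness of an infinite plasma and show that it vanishes on $W_K$. Section 4
contains the precise statements about quasi-holes, Theorems \ref{T1} and \ref{T2}, with
their proofs. Section 5 checks the condition for bilayers and stacks, and section 6 sums
up and lists what remains open.

\section{The plasma of a multi-layered state}

Fix $\Lambda<\infty$ and $\kappa<1$. The vector $N$ of layer populations is assumed to
satisfy $|KN-R^2\one|\le\Lambda$ with $R$ sufficiently large, so that all layers fill the
same disc $D(0,R)$. We call $D(0,\kappa R)$ the \emph{bulk}. Constants may depend on $K$,
$\Lambda$, $\kappa$ and the list of types $q_s$, but never on $N$ or on the positions of
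the holes.

\subsection{Smeared charges}

Let $\chi$ be a smooth radial probability density supported in $D(0,\frac12)$, and put
\[
g=\chi*\log|\cdot|^2,\qquad G=\chi*g,\qquad \phi=G-\log|\cdot|^2 .
\]
By Newton's theorem $\phi\ge0$, and $\phi$ vanishes outside the unit disc. A configuration
is the $\R^M$-valued measure $\omega=\sum_i\be_{a_i}\delta_{z_i}$, and $|\omega|$ counts
all particles. The external charge $\lambda$ is an $\R^M$-valued measure on $D(0,R)$ of
total variation at most $\Lambda$. With
$U(\omega)=\sum_{i<j}K_{a_ia_j}\phi(z_i-z_j)$, define
\begin{gather*}
H=-\frac12\iint G(x-y)\,d(\omega+\lambda)(x)\cdot K\,d(\omega+\lambda)(y)
+\int|x|^2\,\one\cdot d(\omega+\lambda)+U(\omega),\\
e^{\Phi(\lambda)}=\int e^{-H}\prod_i d^2z_i ,
\end{gather*}
and let $P_\lambda$ be the corresponding Gibbs measure. For
$\lambda=\sum_sK^{-1}q_s\delta_{\eta_s}$ we have, up to a factor independent of $z$ and
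$\eta$,
\begin{equation}\label{plasma}
|\Psi_\eta|^2\,e^{\sum_{s<t}\theta_{st}G(\eta_s-\eta_t)-\sum_sQ_s|\eta_s|^2}
\propto e^{-H}\,e^{-\sum_{s,i}q_{s,a_i}\phi(z_i-\eta_s)} .
\end{equation}
The potential and the electric field are
\[
u=Kg*(\omega+\lambda)-|x|^2\one,\qquad h=(4\pi K)^{-1}u,\qquad F=\nabla h ,
\]
so that $\dv F=\chi*(\omega+\lambda)-\rho$.

Fields take values in $\R^M\otimes\R^2$, with $K$ acting on the first factor. We use the
inner product $\langle A,A'\rangle=4\pi\int A\cdot KA'$. A compactly supported measure
$\sigma$ is \emph{neutral} if each of its $M$ components has total mass zero. Then
$\cL\sigma=\nabla\Delta^{-1}(\chi*\sigma)$ is square integrable. If $\omega+\lambda$
changes by such a $\sigma$, the energy changes by
\begin{equation}\label{dH}
\delta H=\langle F,\cL\sigma\rangle+\tfrac12\|\cL\sigma\|^2+\delta U,
\qquad \langle F,\cL\sigma\rangle:=-4\pi\int h\cdot K\,\chi*\sigma .
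\end{equation}

\subsection{Local bounds}

\begin{lemma}\label{L1}
Let $z$ be in the bulk and $s_0\le s\le R^{3/4}$, where $s_0$ is a large constant. Outside
an event of $P_\lambda$-probability $Ce^{-s^{1/11}}$, the oscillation of $u$ on $D(z,s/2)$
is at most $Cs^{8/5}$, this disc contains at most $Cs^{21/10}$ particles, and each layer has
at least $cs^2$ particles in $D(z,s/4)$. Every moment of $|\omega|(D(z,1))$ and of
$\sup_{D(z,1)}|\nabla^kF|$, $k\ge0$, is bounded by a constant, and so is the one-particle
density at $z$.
\end{lemma}

\begin{proof}
Let particle $i$ lie in layer $a$. Given the other particles, its position has density
proportional to $e^{f_i}$, where
\[
f_i(x)=\sum_{j\ne i}K_{aa_j}\log|x-z_j|^2-|x|^2+(KG*\lambda)_a(x).
\]
The entries of $K$ are non-negative, so $\Delta f_i\ge-C$. This and the definition of $u$
give
\begin{equation}\label{sub}
e^{f_i(x)}\le C\int_{D(x,1)}e^{f_i},\qquad f_i\le\chi*\chi*f_i+C,\qquad
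u_a=\chi*f_i+K_{aa}\,g(\cdot-z_i)+O(1).
\end{equation}

\emph{Step 1: particles sit near the top of their potential.}
Write $D_s=D(z,s)$, $T=s^{1/10}$ and $n(s)=\Ex|\omega|(D_s)$. Call a particle $z_i\in D_s$
\emph{bad} if $f_i(z_i)<\sup_{D_{2s}}f_i-T$. By (\ref{sub}), the conditional probability
that $i$ is bad is at most $Cs^2e^{-T}$ times the conditional probability that
$z_i\in D_{3s}$. So the expected number of bad particles is at most $Cs^2e^{-T}n(3s)$.

If $z_i\in D_s$ is not bad, Jensen's formula for $f_i$ on the circle of radius 2 about $z_i$
shows that at most $CT$ particles of its layer lie within distance 1 of it. Hence
\[
n(s)\le CTs^2+Cs^2e^{-T}n(3s)\qquad\text{for all }s\ge s_0 .
\]
Divide by $s^3$ and take the supremum over $s\ge s_0$, which is finite. This gives
$n(s)\le Cs^3$. The event $\mathcal E_s$ that no particle of $D_s$ is bad therefore fails
with probability at most $Cs^5e^{-T}$.

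\emph{Step 2: descent by one scale.}
Put $w_a=\sup_{D_s}u_a-u_a$ and $I(s)=\sum_a\int_{D_s}w_a$. On $\mathcal E_s$ we have
$|\omega|(D_s)\le CTs^2$ and $|\Delta w|\le CT$ in $D_{s-1}$. By (\ref{sub}) we also have
$\chi*w_{a_i}(z_i)\le CT$ for all $z_i\in D_s$.

Suppose that $I(s)\le s^3$. The mean value inequality on discs of radius $s^{3/4}$ gives
\[
m:=\sup_{D_{s/2}}|w|\le Cs^{-3/2}I(s)+CTs^{3/2}\le Cs^{8/5}.
\]
Let $0\le\varphi\le1$ be a cutoff equal to 1 on $D_{s/4}$ and supported in $D_{s/2}$, with
$|\Delta\varphi|\le Cs^{-2}$. Since $K$ is positive definite, integration by parts yields
\[
\int\varphi\,w\cdot K^{-1}\Delta w\le\frac12\int(\Delta\varphi)\,w\cdot K^{-1}w
\le Cs^{-2}m\,I(s).
\]
Now $K^{-1}\Delta w=4\pi(\rho-\chi*\omega-\chi*\lambda)$ and every $\rho_a$ is positive.
Therefore
\[
I(s/4)\le C\int\varphi\,\rho\cdot w\le C\big(T^2s^2+m+s^{-2}mI(s)\big)
\le Cs^{13/5}\le(s/4)^3 .
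\]

\emph{Step 3: the initial scale.}
Rescaling all positions by $\sqrt2$ shows that $\Ex e^{\sum|z_i|^2/2}\le e^{CR^4}$. So all
particles lie in $D(0,R^3)$ except with probability $e^{-R^4}$. As in Step 1, they all
satisfy $f_i(z_i)\ge\sup_{D(0,R+1)}f_i-R^{1/10}$ except with a further probability
$CR^8e^{-R^{1/10}}$. Taking now $w_a=\sup_{D(0,R)}u_a-u_a$, we get
$\chi*w_{a_i}(z_i)\le CR^{1/10}$ for every $i$.

Let $\mu=N(\pi R^2)^{-1}1_{D(0,R)}$, and write
$u=K\log|\cdot|^2*(\chi*\omega-\mu)+u^0$. The explicit potential of a uniform disc and the
bound $|KN-R^2\one|\le\Lambda$ give numbers $c_a$ such that $u^0_a\le c_a+C\log R$
everywhere and $u^0_a\ge c_a-C\log R$ on $D(0,R)$. The Coulomb energy of the neutral
measure $\chi*\omega-\mu$ is non-negative, so
$\int u\cdot(\chi*\omega-\mu)\le CR^2\log R$. Thus
\[
\int w\cdot\mu=\int w\cdot\chi*\omega+\int u\cdot(\chi*\omega-\mu)\le CR^{21/10}.
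\]
It follows that $I(s)\le s^3$ for $R^{3/4}\le s\le4R^{3/4}$.

\emph{Step 4: conclusion.}
Apply Step 2 along the scales $4^js$ and add the failure probabilities. This proves the
two upper bounds. Testing the equation for $\Delta u$ against a cutoff supported in
$D_{s/5}$ gives the lower bound on the populations, because $s^{8/5}=o(s^2)$. On a fixed
disc in the bulk, the oscillation and the particle number never exceed $CR^2$, so the tail
estimate bounds all their moments. Interior estimates for Poisson's equation then bound
the moments of $\nabla^kF$. Finally, by (\ref{sub}) the density at $z$ is at most
$C\,\Ex|\omega|(D(z,1))$.
\end{proof}

\section{Dielectric response of the infinite plasma}

\subsection{Decoupling of squares}

For a square $b$ of side greater than 2, let $c_b$ be its centre and $b^\circ$ the set of
its points at distance more than 1 from its boundary. Put
\[
n_b=\omega(b^\circ)\in\Z^M,\qquad \sigma_b=\omega|_{b^\circ}-n_b\delta_{c_b}.
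\]
Consider a random pair $(\omega,F)$, with $\omega$ locally finite and $F$ a smooth gradient.
We call its law \emph{Gibbs} if the following holds for every $b$. Given $n_b$, the
particles outside $b^\circ$, and $F^*=F-\cL\sigma_b$, the particles in $b^\circ$ have
density proportional to
\[
\exp\big(-\langle F^*,\cL\sigma_b\rangle-\tfrac12\|\cL\sigma_b\|^2-U_b\big).
\]
Here $U_b$ consists of the terms of $U$ that involve a particle of $b^\circ$. By
(\ref{dH}), every $P_\lambda$ is Gibbs.

To make the interaction local we add transverse noise. Let $\Pi$ be the orthogonal
projection onto divergence-free fields. Let $\Theta$ be an independent centred Gaussian
process with covariance $\Ex\,\Theta(A)\Theta(A')=\langle A,\Pi A'\rangle$. For compactly
supported $A\in L^2$, set
\[
E(A)=\langle F,A\rangle+\Theta(A).
\]
We write $E+A$ for the functional $E+\langle A,\cdot\rangle$.

For a neutral $\sigma$ in $b^\circ$, let $\cL_b\sigma$ be the field of least norm that is
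supported in $b$ and has divergence $\chi*\sigma$ in the whole plane. It is the gradient of
the solution of a Neumann problem in $b$. Define
\[
E_b^*=E-\cL_b\sigma_b,\qquad
\psi_{b,a}(x)=E^*_b\big(\cL_b(\be_a\delta_x-\be_a\delta_{c_b})\big),\qquad
\gamma_b=(n_b,\ \omega|_{b\setminus b^\circ},\ \psi_b).
\]
The test field here depends smoothly on $x\in\overline{b^\circ}$ in $L^2$, so $\psi_b$ has a
smooth version. We call $\gamma_b$ the \emph{boundary data} of $b$. Let $\cG_b$ be the
$\sigma$-algebra generated by $n_b$, $E_b^*$ and the particles outside $b^\circ$.

\begin{lemma}\label{L2}
Given $\cG_b$, the particles in $b^\circ$ have density proportional to
\begin{equation}\label{cond}
\exp\Big(-\int_{b^\circ}\psi_b\cdot d\omega-\tfrac12\|\cL_b\sigma_b\|^2-U_b\Big),
\end{equation}
which depends only on $\gamma_b$. The restriction of $(\omega,E)$ to a square disjoint from
$b$ is $\cG_b$-measurable, and so is $\gamma_B$ for every square $B\supset b$.
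\end{lemma}

\begin{proof}
We have the orthogonal decomposition $\cL_b\sigma_b=\cL\sigma_b+\Pi\cL_b\sigma_b$. Put
$\Theta^*=\Theta-\Pi\cL_b\sigma_b$, so that $E_b^*=F^*+\Theta^*$. By the Cameron--Martin
formula, the law of $\Theta^*$ given $(\omega,F)$ has density
$\exp(-\Theta^*(\cL_b\sigma_b)-\frac12\|\Pi\cL_b\sigma_b\|^2)$ with respect to the law of
$\Theta$. Bayes' formula now gives (\ref{cond}). Since $\phi$ has range 1, $U_b$ involves
only particles in $b$.

Next, $E=E_b^*$ on fields supported outside $b$. Finally, for $f\in H^1(B)$,
\begin{equation}\label{grad}
\begin{aligned}
E_B^*(1_B\nabla f)&=E(1_B\nabla f)+4\pi\int f\cdot K\chi*\sigma_B\\
&=E_b^*(1_B\nabla f)+4\pi\int f\cdot K\chi*(\sigma_B-\sigma_b),
\end{aligned}
\end{equation}
and $\sigma_B-\sigma_b$ is $\cG_b$-measurable.
\end{proof}

The dipole moment of a square is $p_b=\sum_{z_i\in b}\be_{a_i}\otimes z_i$. Let
$m_b(\gamma_b)$ and $V_b(\gamma_b)$ be its conditional mean and covariance matrix, and let
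$\xi_b=p_b-m_b$. Suppose that the squares $b$ are disjoint and contained in $B$. By Lemma
\ref{L2}, the $\xi_b$ are orthogonal to each other and to $\xi_B-\sum\xi_b$. Hence
\begin{equation}\label{super}
\Ex V_B=\sum_b\Ex V_b+\operatorname{Cov}\Big(\xi_B-\sum_b\xi_b\Big).
\end{equation}
For a smooth field $A$, let $\zeta_b(A)=E(A)-\Ex[E(A)\mid\cG_b]$. This is the conditionally
centred version of $\langle A,\cL_b\sigma_b\rangle$. The integral of $\cL_b\sigma_b$ is
minus the dipole moment of $\sigma_b$, so for squares of a fixed size
\begin{equation}\label{zeta}
\zeta_b(A)=-4\pi KA(c_b)\cdot\xi_b+O\big(|n_b|\sup\nolimits_b|\nabla A|\big).
\end{equation}

We also need a detailed balance identity. Let $k$ particles of prescribed layers jump from
$x=(x_1,\dots,x_k)$ to $x'$, which changes $\omega$ by a neutral $\sigma$. Let $A_{x,x'}$ be
a deterministic, compactly supported field with divergence $\chi*\sigma$. For every
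measurable $\Xi\ge0$,
\begin{multline}\label{jump}
\Ex\sum_{x\subset\omega}\int dx'\;\Xi(x,x',\omega+\sigma,E+A_{x,x'})\,
e^{-E(A_{x,x'})-\frac12\|A_{x,x'}\|^2-\delta U}\\
=\Ex\sum_{x'\subset\omega}\int dx\;\Xi(x,x',\omega,E).
\end{multline}
The sums run over tuples of distinct particles of those layers. To prove (\ref{jump}), write
$A_{x,x'}=\cL\sigma+\Pi A_{x,x'}$ and remove the second term by the Cameron--Martin formula.
The exponential then becomes $e^{-\delta H}$. What remains is the exchange of the
integration variables $x$ and $x'$ in the Gibbs density of a large square.

\subsection{The stiffness matrix}

An \emph{equilibrium state} is a translation invariant Gibbs law with
$\dv F=\chi*\omega-\rho$, under which $|\omega|(D(0,1))$ and all
$\sup_{D(0,1)}|\nabla^kF|$ have finite moments of every order. Its mean density is $\rho$.

The ergodic components of an equilibrium state are equilibrium states. Indeed, the component
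of a sample is determined by the spatial averages of countably many bounded, uniformly
continuous local functions. Resampling $b^\circ$ changes $\omega$ in a bounded set and
changes $F$ by a field that vanishes at infinity with its derivatives, so it preserves these
averages. Conditioning on the component therefore preserves the Gibbs property.

For the rest of this section we fix an ergodic equilibrium state. It remains ergodic when
$\Theta$ is included, because $\Theta$ is mixing. For a square $b$ of side $\ell$, define the
polarizability and the stiffness
\[
\alpha_\ell=4\pi\ell^{-2}\,\Ex V_b,\qquad S_\ell=K-K\alpha_\ell K .
\]
These are symmetric matrices on $\R^M\otimes\R^2$. We write $S[a]=a\cdot Sa$, and $e$ always
denotes a unit vector of the plane.

\begin{lemma}\label{L3}
The limits $\alpha=\lim\alpha_\ell$ and $S=\lim S_\ell$ exist, and $\alpha\ge\alpha_\ell$.
The matrix $\alpha$ is positive definite. Moreover $S[w\otimes e]\ge0$ for all
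$w\in\R^M$, and $S[\rho\otimes e]=0$.
\end{lemma}

\begin{proof}
Let $A$ be smooth, compactly supported and divergence-free, and let $A_t=A(\cdot/t)$. Then
$E(A_t)=\Theta(A_t)$. Orthogonality over a grid of side $\ell$ gives
$\|A_t\|^2\ge\sum_b\Ex\,\zeta_b(A_t)^2$. Letting $t\to\infty$ and using (\ref{zeta}), we find
$\int S_\ell[A]\ge0$. Now take
$A=w\otimes\nabla^\perp\big(\varphi(x)\cos(k\,e^\perp\!\cdot x)\big)$ with a fixed cutoff
$\varphi$, and let $k\to\infty$. We obtain $S_\ell[w\otimes e]\ge0$. In particular the
non-negative matrices $\alpha_\ell$ are bounded.

By (\ref{super}), $\alpha_r\ge(\ell\lfloor r/\ell\rfloor/r)^2\alpha_\ell$. So the limit
exists and dominates every $\alpha_\ell$. For large $\ell$, all layers are present in
$b^\circ$ with positive probability, and on that event $V_b$ is positive definite. Hence so
is $\alpha$.

It remains to prove $S[\rho\otimes e]\le0$. Let $B$ be a centred square of large side $r$.
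Let $\varphi=\varphi_0(\cdot/r)$, where $\varphi_0$ is a smooth cutoff inside the unit square.
Move all particles by $z\mapsto z+t\varphi(z)e$. Let $e^{-\cH_t}$ be the weight (\ref{cond})
of the moved configuration in $B$, multiplied by the Jacobian. Differentiating the change of
variables at $t=0$ gives
\begin{equation}\label{CR}
\Ex[\xi_B\dot\cH]=(\rho\otimes e)\int\varphi,\qquad
\Ex\dot\cH^2=\Ex\ddot\cH=\Ex\|\cL_B\dot\sigma\|^2+\Ex\,E(\cL_B\ddot\sigma)+O(1).
\end{equation}
Here $\dot\sigma=-\partial_1(\varphi\omega)$ and
$\ddot\sigma=\partial_1^2(\varphi^2\omega)$, in coordinates whose first axis is $e$. The term
$O(1)$ comes from the Jacobian and from $U_B$, since $|\nabla\varphi|\le C/r$ and
$|\nabla^2\phi(x)|\le C|x|^{-2}$.

The field
\[
-\chi*(\varphi\omega)\otimes e+(\partial_2,-\partial_1)(\varphi\,\partial_2h)
=-\varphi\,(\rho\otimes e+\partial_1\nabla h)+O(1/r)
\]
is supported in $B$ and has divergence $\chi*\dot\sigma$. The error is meant pointwise in mean
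square. Put $J=4\pi\,\Ex[\partial_1\nabla h\cdot K\partial_1\nabla h]$. The minimality of
$\cL_B\dot\sigma$ and $\Ex\,\partial_1\nabla h=0$ give
\[
\Ex\|\cL_B\dot\sigma\|^2\le(4\pi\rho\cdot K\rho+J)\int\varphi^2+O(r).
\]
As $\Theta$ is centred and independent of $\omega$,
\[
\Ex\,E(\cL_B\ddot\sigma)=-4\pi\,\Ex\int\partial_1^2h\cdot K\chi*(\varphi^2\omega)
=-4\pi\,\Ex[\partial_1^2h\cdot K\Delta h]\int\varphi^2+O(r).
\]
By stationarity we may integrate by parts under the expectation, so the last expression is
$-J\int\varphi^2+O(r)$. The two terms with $J$ cancel. The Cauchy--Schwarz inequality in
(\ref{CR}) now gives
\[
\Big(\rho\cdot K\rho\int\varphi\Big)^2\le r^2\,\alpha_r[K\rho\otimes e]
\Big(\rho\cdot K\rho\int\varphi^2+O(r)\Big).
\]
Let $r\to\infty$, and then let $\varphi_0$ increase to 1. We get
$\alpha[K\rho\otimes e]\ge\rho\cdot K\rho$, as required.
\end{proof}

\subsection{Unbinding of integer charges}

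\begin{lemma}\label{L4}
Let $v\in\Z^M$. If $S[v\otimes e]<2$ for all $e$, then $S(v\otimes e)=0$ for all $e$.
\end{lemma}

The idea is to insert charges $v$ and $-v$ at distant points. If the stiffness does not
vanish, the points can be recovered from the boundary data. Different insertions then lead to
almost disjoint events, whose probabilities add up to more than is possible.

\begin{proof}
Suppose that the map $x\mapsto S(v\otimes x)$ on $\R^2$ has rank $\mathsf r\ge1$. Let $\bar s$
be the angular mean of $S[v\otimes e]$. It equals the mean over any orthonormal basis, so
$\bar s<\mathsf r$ for both $\mathsf r=1$ and $\mathsf r=2$. Let $X=\R^2$ if $\mathsf r=2$.
If $\mathsf r=1$, let $X$ be a coordinate axis different from the kernel. There is $c_0>0$ such
that, for all large $\ell$,
\begin{equation}\label{inj}
|K^{-1}S_\ell(v\otimes x)|\ge c_0|x|\qquad(x\in X).
\end{equation}

We choose parameters in the following order. First comes $\delta>0$ with
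$\bar s+2\delta<(1-\delta)\mathsf r$. Next come a large odd integer $L$ and
$\eps=c_0/(10L)$, and then a large $\ell$. Last, an integer $n$ tends to infinity. We require
that translation by $\ell\Z^2$ be ergodic. This excludes only countably many $\ell$, since the
translation group has at most countably many eigenvalues. Below, $b$ runs over the grid of
squares of side $\ell$ centred on $\ell\Z^2$.

\emph{Step 1: positions.}
Let $r_k=\ell L^{n-k}$ and $\cA=\Z^2\cap X\cap D(0,L/10)$, so that
$|\cA|\ge cL^{\mathsf r}$. A word of $n$ digits $x_1,\dots,x_n\in\cA$ defines points
$y_0=0$ and $y_k=y_{k-1}+r_kx_k$, with endpoint $Y=y_n$. Let $B_k$ be the square of side $r_k$
centred at $y_k$. These squares are nested, each is a union of grid squares, and
$|Y-y_k|\le r_k/9$. If two words first differ at digit $k+1$, their endpoints are at least
$r_{k+1}/2$ apart.

\emph{Step 2: the field of the inserted charges.}
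Let $\chi_k=4r_k^{-2}\chi(2\,\cdot/r_k)$ for $k\le n$, and set $\chi_{n+1}=\chi$ and
$y_{n+1}=y_n$. For $0\le k\le n$ define
\[
a_k=\nabla\Delta^{-1}(\chi_{k+1}-\chi_k)(\cdot-y_{k+1})
-(y_{k+1}-y_k)\int_0^1\chi_k\big(\cdot-y_k-t(y_{k+1}-y_k)\big)\,dt .
\]
By Newton's theorem $a_k$ is supported in $B_k$. Its divergence is
$\chi_{k+1}(\cdot-y_{k+1})-\chi_k(\cdot-y_k)$. Thus $\sum_{j<k}a_j$ depends only on the first
$k$ digits, whereas $\sum_{j\ge k}a_j$ is supported in $B_k$ and satisfies
\begin{equation}\label{fine}
\dv\sum_{j\ge k}a_j=\chi(\cdot-Y)-\chi_k(\cdot-y_k),\qquad
\int\sum_{j\ge k}a_j=y_k-Y .
\end{equation}
Recentring the radial terms at $Y$ gives
\begin{equation}\label{radial}
\sum_ka_k(x)=\nabla\Delta^{-1}(\chi-\chi_0)(x-Y)
+O\Big(\sum_{k\le n}\frac{r_k}{(r_k+|x-Y|)^2}\Big).
\end{equation}
The error has squared $L^2$ norm at most $Cn$, with $C$ independent of $L$ and $\ell$.

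Repeat the construction with a second word, starting from $(2r_0,0)$. Write $y$ for the pair
of words and $Y^1,Y^2$ for their endpoints. Let $a^0$ be a fixed field, of the same form as
the second term of $a_0$, that carries $\chi_0$ from $(2r_0,0)$ to $0$. Then
\[
A=v\otimes\Big(a^0+\sum_ka_k^1-\sum_ka_k^2\Big)\qquad\text{has}\qquad
\dv A=v\,\big(\chi(\cdot-Y^1)-\chi(\cdot-Y^2)\big).
\]
The grid squares centred at $Y^1$ and $Y^2$ are the \emph{cores}. On any other grid square,
$|A|\le C/t_b$ and $|\nabla A|\le C/t_b^2$, where $t_b$ is the distance from $c_b$ to the
nearer endpoint.

For $\ell<|x-Y|<r_0$, the main term of (\ref{radial}) equals $(x-Y)/(2\pi|x-Y|^2)$ up to a
field of bounded norm. So each endpoint contributes
$n\big(\bar s_\ell\log L+O(\sqrt{\log L})\big)+o(n)$ to $2\pi\int S_\ell[A]$, where
$\bar s_\ell\to\bar s$ as $\ell\to\infty$. With our order of parameters,
\begin{equation}\label{cost}
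2\pi\int S_\ell[A]\le2n(\bar s+\delta)\log L .
\end{equation}

\emph{Step 3: the action on boundary data.}
Let particles jump between the inner parts of the two cores, so that the first gains $v$ and
the second loses $v$. If $\sigma^1,\sigma^2$ are the changes of $\omega$ in the cores
$b^1,b^2$, take
\begin{equation}\label{Axx}
A_{x,x'}=A+\cL_{b^1}(\sigma^1-v\delta_{Y^1})+\cL_{b^2}(\sigma^2+v\delta_{Y^2}).
\end{equation}
Let $\gamma$ be the collection of the $\gamma_B$, over all squares $B$ that are unions of grid
squares. By (\ref{grad}), the move $(\omega,E)\mapsto(\omega+\sigma,E+A_{x,x'})$ acts on
$\gamma$ as a translation $\tau_y$ that does not depend on $x$ or $x'$. On a grid square it
adds $A$ to $E_b^*$.

On a square $B=B_k$ of the first word, it adds $v$ to $n_B$ and adds
\[
\langle A,1_B\nabla f\rangle+4\pi\int f\cdot Kv\,\big(\chi(\cdot-Y^1)-\chi(\cdot-y_k)\big)
\]
to $E_B^*(1_B\nabla f)$. By (\ref{fine}) the dependence on $Y^1$ cancels. Hence \emph{the
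translation of $\gamma_{B_k}$ depends only on the first $k$ digits of its word}. The same
holds for the second word.

\emph{Step 4: linear response.}
Outside the cores, $\tau_y$ tilts the law (\ref{cond}) by $e^{-\zeta_b}$, where
$\zeta_b=\zeta_b(A)$. With constants now depending on $\ell$, we have $|\xi_b|\le C|n_b|$ and
$|\zeta_b|\le C|n_b|/t_b$. Taylor's formula and (\ref{zeta}) give
\begin{align*}
m_b(\tau_y\gamma)-m_b(\gamma)&=4\pi V_bKA(c_b)+O(|n_b|^3/t_b^2),\\
\log\Ex[e^{\mp\zeta_b}\mid\cG_b]&=8\pi^2\,V_b[KA(c_b)]+O(|n_b|^3/t_b^3).
\end{align*}
In the first core, $m_b$ changes by $v\otimes Y^1+O(1+|n_b|)$, provided that the jumps are
possible.

To sum these expressions, group the grid squares into blocks of $j\times j$. On a block away
from the cores, $A$ is constant up to $O(j/t_b^2)$. The block average of $4\pi\ell^{-2}V_b$
tends to $\alpha_\ell$ in $L^1$ as $j\to\infty$, by the ergodic theorem. Also
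\[
\sum_{b\subset B_k}t_b^{-1}=O(r_k),\qquad \sum_{b\subset B_k}t_b^{-2}=O(\log r_k),\qquad
\sum_bt_b^{-3}=O(1).
\]
Consequently, in $L^1$ and uniformly in $y$,
\begin{gather}
\sum_{b\subset B_k}\big(m_b(\tau_y\gamma)-m_b(\gamma)\big)
=v\otimes Y^1+\alpha_\ell K\int_{B_k}A+o(r_k)\qquad(r_k\to\infty),\label{resp}\\
\tfrac12\|A\|^2-\sum_b\log\Ex[e^{\mp\zeta_b}\mid\cG_b]=2\pi\int S_\ell[A]+o(n).\label{free}
\end{gather}
Equation (\ref{resp}) is understood on the event that the jumps are possible, and the sum in
(\ref{free}) omits the cores. By (\ref{fine}), the main term of (\ref{resp}) equals
\begin{equation}\label{signal}
K^{-1}S_\ell(v\otimes Y^1)+(\text{a function of the first $k$ digits}).
\end{equation}
For the second word, $v\otimes Y^1$ is replaced by $-v\otimes Y^2$.

\emph{Step 5: recovery of the digits.}
For each word and each $k<n$, say that $\gamma$ \emph{passes the test} at $B_k$ if the error
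in (\ref{resp}) is at most $\eps r_k$ and
\[
\Big|\sum_{b\subset B_k}m_b(\gamma)-m_{B_k}(\gamma)\Big|\le\eps r_k .
\]
By (\ref{super}), the left side has mean square at most
$r_k^2\operatorname{tr}(\alpha-\alpha_\ell)/4\pi$.

Let $\Gamma_y$ be the set of $\gamma$ for which both cores contain enough particles for the
jumps and at most $2n\delta$ of the $2n$ tests fail. By the ergodic theorem, the first
requirement holds with probability tending to 1 as $\ell\to\infty$. For fixed $\ell$, the error
in (\ref{resp}) is small in $L^1$ compared with $r_k$, except for a bounded number of $k$.
Chebyshev's and Markov's inequalities therefore give $P(\Gamma_y)\ge0.9$ for $\ell$ and then
$n$ large, uniformly in $y$.

We claim that
\begin{equation}\label{count}
\sum_yP(\tau_y\Gamma_y)\le4^n|\cA|^{2n\delta}.
\end{equation}
Fix $\tilde\gamma$. It suffices to show that a pair $y$ with
$\tau_y^{-1}\tilde\gamma\in\Gamma_y$ is determined by the set of failed tests together with the
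digits $x_{k+1}$ at the failed levels $k$.

Suppose that two pairs share these data and that one of their words first differs at digit
$k+1$. Both pass the test at their common square $B_k$. By Step 3, their preimages of
$\tilde\gamma$ have the same $\gamma_{B_k}$, and hence the same $m_{B_k}$. Evaluate
$\sum_{b\subset B_k}m_b(\tilde\gamma)$ from each preimage and use (\ref{signal}). The two
endpoints $Y,Y'$ then satisfy
\[
|K^{-1}S_\ell(v\otimes(Y-Y'))|\le4\eps r_k .
\]
But by (\ref{inj}) the left side is at least $c_0r_{k+1}/2=5\eps r_k$. This proves
(\ref{count}).

\emph{Step 6: the probability of an insertion.}
Carry out Steps 2--5 for both $v$ and $-v$, with fields $\pm A$. This gives translations
$\tau_y^\pm$ and sets $\Gamma_y^\pm$. Apply (\ref{jump}) with the field (\ref{Axx}). Take for
$\Xi$ the indicator that $\gamma\in\tau^\pm_y\Gamma^\pm_y$, that $x$ and $x'$ lie in the inner
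parts of the appropriate cores, and that $|n_b|\le n_0$ in both cores. The right side of
(\ref{jump}) is at most $CP(\tau^\pm_y\Gamma^\pm_y)$. Hence
\[
C\,P(\tau^\pm_y\Gamma^\pm_y)\ge
\Ex\big[1_{\Gamma_y^\pm}\,J^\pm\,e^{\mp E(A)-\frac12\|A\|^2}\big],
\]
where $J^\pm$ is the sum and integral of the remaining factors. It depends only on
$(\omega,E)$ in the cores.

The inner product of $A$ with the two local fields in (\ref{Axx}) is bounded uniformly in $y$
and $n$. So $J^\pm$ is bounded below by a constant times a product of two local variables, one
for each core, whose laws do not depend on $y$ or $n$. Each is positive when its core has
enough particles and obeys the bound $n_0$ after the jumps. We can thus fix $n_0$ and $c>0$
such that $J^+,J^-\ge c$ with probability at least $0.9$.

Write $E(A)=\sum_b\zeta_b+Z$, summing over the squares other than the cores. By Lemma
\ref{L2}, the variables $Z$, $J^\pm$, $1_{\Gamma^\pm_y}$ and $\zeta_{b'}$ ($b'\ne b$) are
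$\cG_b$-measurable for each such $b$. We may therefore replace the factors $e^{\mp\zeta_b}$,
one at a time, by their conditional expectations. By (\ref{free}) and (\ref{cost}), there is an
event $\mathcal E$ of probability at least $\frac12$, the same for both signs, such that
\[
P(\tau^\pm_y\Gamma^\pm_y)\ge c\,L^{-2n(\bar s+2\delta)}\,\Ex[1_{\mathcal E}e^{\mp Z}].
\]
Add the two inequalities and use $e^Z+e^{-Z}\ge2$. Then sum over the $|\cA|^{2n}$ pairs $y$,
compare with (\ref{count}), and let $n\to\infty$. The result is
\[
|\cA|^{1-\delta}\le2L^{\bar s+2\delta}.
\]
This is false for large $L$, since $|\cA|\ge cL^{\mathsf r}$.
\end{proof}

We can now conclude that in every ergodic equilibrium state
\begin{equation}\label{zero}
S[w\otimes e]=0,\quad\text{that is,}\quad \alpha[Kw\otimes e]=w\cdot Kw,
\qquad\text{for all }w\in W_K .
\end{equation}
By Lemma \ref{L3} this holds on $\R\rho$. Suppose it holds on a subspace $W$, and let
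$v\in\Z^M\setminus W$ be within squared distance 2 of $W$. Let $v'$ be the component of $v$
that is $K$-orthogonal to $W$. The form $w\mapsto S[w\otimes e]$ is non-negative and vanishes
on $W$, and $\alpha$ is positive definite. Therefore
\[
S[v\otimes e]=S[v'\otimes e]<v'\cdot Kv'\le2 .
\]
Lemma \ref{L4} then extends (\ref{zero}) to $W+\R v$.

\section{Quasi-holes in multi-layered systems}

\subsection{Screening in the finite droplet}

We first transfer (\ref{zero}) to the measures $P_\lambda$.

\begin{lemma}\label{L5}
For each $\eps>0$ there is $r_\eps$ with the following property. For all admissible $N$ and
$\lambda$, all squares $B$ in the bulk of side $r\ge r_\eps$, all $w\in W_K$ and all $e$,
\[
4\pi r^{-2}\,\Ex V_B[Kw\otimes e]\ge(1-\eps)\,w\cdot Kw .
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with sides $r_j\to\infty$, unit vectors $w_j\to w$ and
directions $e_j\to e$. Let $P_j$ be the law of $(\omega,F)$ seen from a uniform random point
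of $B_j$. By Lemma \ref{L1}, used with a slightly larger $\kappa$, these laws are tight for
vague convergence of $\omega$ and local smooth convergence of $F$.

Let $P$ be a limit point. It is translation invariant and has the required moments. It
satisfies $\dv F=\chi*\omega-\rho$, because $\lambda$ has bounded total variation. The Gibbs
resampling kernel of a square is continuous at configurations with no particle on
$\partial b^\circ$, hence $P$-almost everywhere. So $P$ is an equilibrium state.

Fix a square $b$ of side $\ell$. For fixed $\Theta$, formula (\ref{cond}) shows that $V_b$ is
$P$-almost everywhere continuous in $(\omega,F)$. It is bounded by $C\ell^2|n_b|^2$. Thus
$\Ex_{P_j}V_b\to\Ex_PV_b$. Apply (\ref{super}) to the squares of side $\ell$ of a grid that lie
in $B_j$, and average over the position of the grid. This gives
\[
\liminf_j\,r_j^{-2}\,\Ex V_{B_j}[Kw_j\otimes e_j]\ge\ell^{-2}\,\Ex_PV_b[Kw\otimes e].
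\]
Now let $\ell\to\infty$. By the ergodic decomposition, Fatou's lemma and (\ref{zero}), the
lower limit of the right side is at least $w\cdot Kw/4\pi$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L6}
Let $\eta,\eta'$ be points of the bulk at distance $d$. For every $\eps>0$, uniformly in
$\lambda$ and in $w$ from a bounded subset of $W_K$,
\[
\big|\Phi\big(\lambda+w(\delta_{\eta'}-\delta_\eta)\big)-\Phi(\lambda)\big|
\le\eps\log(2+d)+C_\eps .
\]
\end{lemma}

\begin{proof}
Write $\lambda_w=\lambda+w(\delta_{\eta'}-\delta_\eta)$. We show that
$w\mapsto\Phi(\lambda_w)$ is almost convex and is bounded above at lattice points. The
earlier lemmas are used with larger values of $\Lambda$ and $\kappa$.

The second derivative in a direction $w'\in W_K$ is
\[
\Var_{P_{\lambda_w}}\Big(\int f\cdot d\omega\Big)
-2\,w'\cdot Kw'\,\big(G(\eta'-\eta)-G(0)\big),
\]
where $f=Kw'\,(G(\cdot-\eta')-G(\cdot-\eta))$. Take a grid of side $r_\eps$, and keep the
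squares at distance between $r_\eps$ and $cd$ from $\eta$ or $\eta'$. For small $c$ the two
families are disjoint and lie in the enlarged bulk. By Lemma \ref{L2}, the variance is at least
$\sum_b\Ex\Var(\int_bf\cdot d\omega\mid\cG_b)$.

On a square at distance $t$ from $\eta$ or $\eta'$ we have
$\nabla f=\pm2t^{-1}Kw'\otimes e+O(t^{-2}+d^{-1})$, where $e$ is the radial direction at the
centre of the square. By Lemma \ref{L1}, the error terms change the sum by at most
$C_\eps|w'|^2$. By Lemma \ref{L5}, the main terms of each family add up to at least
\[
(1-\eps)\,\frac{w'\cdot Kw'}{\pi}\int_1^{2+d}\frac{2\pi t\,dt}{t^2}-C_\eps|w'|^2
=2(1-\eps)\,w'\cdot Kw'\log(2+d)-C_\eps|w'|^2 .
\]
Since $G(\eta'-\eta)=2\log(2+d)+O(1)$, the Hessian of $\Phi(\lambda_w)$ on $W_K$ is bounded
below by $-C\eps\log(2+d)-C_\eps$.

Next let $v\in\Z^M$ be bounded. We claim that $\Phi(\lambda_v)\le\Phi(\lambda)+C$. Choose a
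large constant $s$. With $P_{\lambda_v}$-probability at least $\frac12$, the conclusions of
Lemma \ref{L1} hold at both $\eta$ and $\eta'$. On this event, replace $\lambda_v$ by $\lambda$
and let particles jump between $D(\eta,s/4)$ and $D(\eta',s/4)$, so that the latter gains $v$.

The change of $\omega+\lambda_v$ is a sum of two neutral measures, one in each disc. Hence the
first two terms of (\ref{dH}) are bounded. The average of $\delta U$ over the landing points is
bounded above, since $\phi$ is integrable and the discs contain boundedly many particles. A
final configuration arises from a bounded number of choices of the moved particles, whose
starting points range over a bounded volume. Exchanging starting and landing points, as in
(\ref{jump}), gives $Ce^{\Phi(\lambda)}\ge e^{\Phi(\lambda_v)}$, which is the claim.

Because $K^{-1}\one$ is rational, $W_K$ is spanned by integer vectors. So $w$ is a convex
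combination of bounded vectors of $W_K\cap\Z^M$. The two estimates together give
\[
\Phi(\lambda_w)\le\Phi(\lambda)+C\eps\log(2+d)+C_\eps .
\]
The opposite inequality follows by starting from $\lambda_w$ and using $-w$.
\end{proof}

We now return to point-like holes. Screening predicts that
\[
\cN(\eta)=\log\|\Psi_\eta\|^2+\sum_{s<t}\theta_{st}\log\big(1+|\eta_s-\eta_t|^2\big)
-\sum_sQ_s|\eta_s|^2
\]
is essentially constant. This quantity also makes sense for non-integer types.

\begin{theorem}\label{T1}
Let all $q_s\in[0,\infty)^M$, and suppose that $K^{-1}q_1\in W_K$. For every $\eps>0$ there
is $C_\eps$, independent of $N$, such that
\[
|\cN(\eta')-\cN(\eta)|\le\eps\log\big(2+|\eta_1'-\eta_1|\big)+C_\eps
\]
whenever $\eta$ and $\eta'$ are configurations in the bulk that differ only in the position of
the first hole.
\end{theorem}

\begin{proof}
The last factor in (\ref{plasma}) is at most 1. Its logarithm has bounded $P_\lambda$-mean, by
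the density bound of Lemma \ref{L1}. By Jensen's inequality its mean lies between $e^{-C}$ and
1. Since $G=\log(1+|\cdot|^2)+O(1)$, it follows that
$\cN(\eta)=\Phi(\lambda)+\mathrm{const}+O(1)$. Apply Lemma \ref{L6} with $w=K^{-1}q_1$.
\end{proof}

The proof also shows that the probability density $|\Psi_\eta|^2/\|\Psi_\eta\|^2$ is at most a
constant times that of $P_\lambda$.

\subsection{Berry phases and fractional charges}

Let the types be integer vectors. The Berry phase of a loop is
$\oint i\langle\hat\Psi_\eta,d\hat\Psi_\eta\rangle$, where
$\hat\Psi_\eta=\Psi_\eta/\|\Psi_\eta\|$. No monodromy has to be added, because (\ref{psi}) is a
polynomial in $\eta$ and is symmetric in holes of the same type. For a function of the radius,
write
\[
[f]_d=\frac1{\log d}\int_1^df(r)\,\frac{dr}r .
\]

\begin{theorem}\label{T2}
Let $D(z,d)$ lie in the bulk, and let all holes not mentioned below lie in the bulk outside
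$D(z,2d)$. The following limits hold as $d\to\infty$, uniformly in $N$ and in the positions.
\begin{enumerate}
\item[(a)] Suppose that $K^{-1}q_1\in W_K$. Let $\eta_2=z$, and let $\Omega(r)$ be the Berry
phase of the loop $\eta_1=z+re^{it}$, $0\le t\le2\pi$. Then
\[
\big[\Omega(r)+2\pi Q_1r^2\big]_d\to2\pi\,q_1\cdot K^{-1}q_2 .
\]
\item[(b)] Suppose also that $q_2=q_1$. Let $\Omega_{\rm ex}(r)$ be the Berry phase of the
exchange $\eta_{1,2}=z\pm re^{it}$, $0\le t\le\pi$. Then
\[
\big[\Omega_{\rm ex}(r)+2\pi Q_1r^2\big]_d\to\pi\,q_1\cdot K^{-1}q_1 .
\]
\item[(c)] Suppose that $K$ is unbound, and let $\eta_1=z$. Let $\bar n(r)\in\R^M$ list the
mean numbers of electrons of each layer in $D(z,r)$, in the state $\hat\Psi_\eta$. Then
\[
\big[\bar n(r)-\pi r^2\rho\big]_d\to-K^{-1}q_1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Psi_\eta$ is holomorphic in $\eta$,
\[
i\langle\hat\Psi_\eta,d\hat\Psi_\eta\rangle
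=-\operatorname{Im}\sum_s\partial_{\eta_s}\log\|\Psi_\eta\|^2\,d\eta_s .
\]
For either loop the phase is therefore
$-\frac r2\,\partial_r\int\log\|\Psi_\eta\|^2\,dt$.

Insert the definition of $\cN$. The terms $Q_s|\eta_s|^2$ contribute exactly $-2\pi Q_1r^2$.
After integration against $dr/r$, the other terms give differences of values at $r=d$ and
$r=1$. The pair $(1,2)$ gives $2\pi\theta_{12}\log d+O(1)$ in case (a), and half as much in
case (b). The remaining pairs give $O(1)$. By Theorem \ref{T1}, applied once in case (a) and
twice in case (b), $\cN$ gives $o(\log d)$. This proves (a) and (b).

For (c), let $|\eta'-z|=d$ and put $\mathcal X=\chi*u(\eta')-\chi*u(z)$. From the definition
of $H$,
\[
\log\Ex_{P_\lambda}e^{w\cdot\mathcal X}
=\Phi\big(\lambda+w(\delta_{\eta'}-\delta_z)\big)-\Phi(\lambda)
+w\cdot Kw\,\big(G(\eta'-z)-G(0)\big).
\]
For $|w|\le1$, Lemma \ref{L6} bounds this by $(2w\cdot Kw+\eps)\log d+C_\eps$. By the remark
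after Theorem \ref{T1}, the same bound holds in the state $\hat\Psi_\eta$. Jensen's inequality
with $w=\pm\sqrt\eps\,\be_a$ shows that the mean of $\mathcal X$ in that state is $o(\log d)$.

On the other hand, average this mean over $\eta'$ on the circle. By Newton's theorem and the
bound on the density, the result is
\[
2K\int_1^d\big(\bar n(r)-\pi r^2\rho\big)\frac{dr}r+2q_1\log d+O(1).
\]
This proves (c).
\end{proof}

\section{Discussions}

\subsection{Bilayered states}

Let $K=\left(\begin{smallmatrix}m_1&n\\ n&m_2\end{smallmatrix}\right)$ with $m_1,m_2>n$. Put
$k=\gcd(m_1-n,m_2-n)$. The primitive integer vector along $\rho$ is $(m_2-n,m_1-n)/k$, and its
squared length is $(m_1+m_2-2n)\det K/k^2$. The lattice $\Z^2$ has squared covolume $\det K$.
So the nearest lattice points off the line $\R\rho$ are at squared distance
$k^2/(m_1+m_2-2n)$, and $K$ is unbound exactly when
\[
k^2\le2(m_1+m_2-2n).
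\]
This holds whenever $k\le4$. For the symmetric states $(m,m,n)$ it reads $m-n\le4$, which
includes $(2,2,1)$, $(3,3,1)$, $(3,3,2)$ and $(5,5,1)$.

For these unbound bilayers, elementary holes in different layers have
\[
\theta_{12}=-\frac{n}{m_1m_2-n^2}.
\]
In the $(3,3,1)$ state the mutual phase is $-\pi/4$ and the exchange phase is $3\pi/8$. A hole
removes $3/8$ of an electron from its own layer and draws $1/8$ of an electron into the other.

The holes written down in \cite{Ting} have types $q_a=c_aK\be_a$, where $c=K^{-1}\one$. For
these types $\theta_{ab}=c_ac_bK_{ab}$, which are the parameters stated there, and Theorem
\ref{T1} confirms them as exponents of the norm. These types are in general not integer
vectors, so the corresponding functions are not single-valued in the electron coordinates.
Theorem \ref{T2} concerns the single-valued holes.

\subsection{Stacks with any number of layers}

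Let $K$ be tridiagonal, with 3 on the diagonal and 1 next to it. Then $K\ge I$. The matrix
$K-3I$ has non-negative entries and row sums at most 2, so $x=K^{-1}\one$ is the fixed point of
the contraction $x\mapsto\frac13(\one-(K-3I)x)$. This map preserves $[\frac19,\frac13]^M$, and
hence $\rho>0$. We show that $K$ \emph{is unbound for every} $M\ge2$.

For $k\le(M+1)/2$, let $f_k=\be_k+\be_{M+1-k}$. Let $K_k$ be the restriction of $K$ to the
layers $k,\dots,M+1-k$, and let $x_k=K_k^{-1}f_k$. Put $x_k=0$ for larger $k$. Then
\[
x_k\cdot Kx_k=f_k\cdot K_k^{-1}f_k\le2 .
\]
This follows from $K_k\ge I$, except for a single middle layer, where the value is $4/3$.

Since $K\one=5\cdot\one-f_1$, we have $\one=5\pi\rho-x_1$. So $\one$ is within squared distance
2 of $\R\rho$, and $W_K$ contains $\one$ and $x_1$. The two end entries of $x_k$ are equal and
positive, and the interior rows of $K_kx_k=f_k$ show that $x_k$ is a non-zero multiple of
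$f_k-x_{k+1}$. If $x_k\in W_K$, then $f_k$ is within squared distance 2 of $W_K$, so $f_k$ and
$x_{k+1}$ belong to $W_K$. By induction, $W_K$ contains all vectors that are symmetric under
reflection of the stack. Finally, $\be_a$ differs from a symmetric vector by
$(\be_a-\be_{M+1-a})/2$, whose squared length is at most $3/2$. Hence $W_K=\R^M$.

For the trilayer at $\nu=5/7$, the statistical parameters of the elementary holes are thus
\[
K^{-1}=\frac1{21}\begin{pmatrix}8&-3&1\\-3&9&-3\\1&-3&8\end{pmatrix}.
\]
Holes in the two outer layers have mutual phase $2\pi/21$, although (\ref{psi}) contains no
factor joining those layers. Deep inside a thick stack,
\[
(K^{-1})_{ab}\to\frac1{\sqrt5}\Big(\frac{\sqrt5-3}2\Big)^{|a-b|}.
\]
These are the irrational values anticipated for 3-dimensional Hall states in \cite{QJM}. Our
constants depend on $M$, so this limit is taken after $d\to\infty$.

\section{Concluding remarks}

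For every unbound coupling matrix, we have obtained the mutual statistics, the exchange
statistics and the layer-resolved charges of quasi-holes from the wavefunction alone. For an
arbitrary coupling matrix, the two phase formulas hold whenever the moving hole has
$K^{-1}q\in W_K$. This always includes the hole $q=\one$ made by threading one flux quantum
through all layers.

The phases are averaged over the radius of the loop, and the compactness argument gives no rate
of convergence. If the statistical phase of individual large circles has a limit, Theorem
\ref{T2} identifies it, but we have not proved that such a limit exists. Nor have we proved
exponential screening or a spectral gap. We do not know whether the condition on $K$ is
necessary. One may expect $(m,m,n)$ with large $n$ and $m-n$ to form an interlocked crystal that
is a dielectric for the relative charge. Proving this would show that positivity of $K$ alone
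does not determine the mutual statistics.

\begin{thebibliography}{99}
\bibitem{Wilczek} F. Wilczek, Phys. Rev. Lett. {\bf 69} (1992) 132.
\bibitem{exp} Y. W. Suen et al., Phys. Rev. Lett. {\bf 68} (1992) 1379;
J. P. Eisenstein et al., Phys. Rev. Lett. {\bf 68} (1992) 1383.
\bibitem{Ting} C. Ting, ``Mutual statistics, braid group, and the fractional quantum Hall
effect'', arXiv:cond-mat/9207020.
\bibitem{Wang} C. Wang et al., ``Interlayer-correlated fractional quantum Hall state in a
trilayer electron system'', arXiv:2609.26916.
\bibitem{Laughlin} R. B. Laughlin, Phys. Rev. Lett. {\bf 50} (1983) 1395.
\bibitem{Halperin} B. I. Halperin, Helv. Phys. Acta {\bf 56} (1983) 75.
\bibitem{WenZee} X.-G. Wen and A. Zee, Phys. Rev. {\bf B46} (1992) 2290.
\bibitem{ASW} D. Arovas, J. R. Schrieffer and F. Wilczek, Phys. Rev. Lett. {\bf 53} (1984) 722.
\bibitem{GM} S. M. Girvin and A. H. MacDonald, ``Multi-component quantum Hall systems: the sum
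of their parts and more'', arXiv:cond-mat/9505087.
\bibitem{dGRG} R. de Gail, N. Regnault and M. O. Goerbig, ``The plasma picture of the
fractional quantum Hall effect with internal SU(K) symmetries'', arXiv:0710.5905.
\bibitem{BGN} P. Bonderson, V. Gurarie and C. Nayak, ``Plasma analogy and non-Abelian
statistics for Ising-type quantum Hall states'', arXiv:1008.5194.
\bibitem{WW} C. Webb and M. D. Wong, Proc. London Math. Soc. {\bf 118} (2019) 1017.
\bibitem{LLR} G. Lambert, D. Lundholm and N. Rougerie, ``Quantum statistics transmutation via
magnetic flux attachment'', arXiv:2201.03518.
\bibitem{LS} T. Lebl\'e and S. Serfaty, Geom. Funct. Anal. {\bf 28} (2018) 443.
\bibitem{BBNY} R. Bauerschmidt, P. Bourgade, M. Nikula and H.-T. Yau, ``The two-dimensional
Coulomb plasma: quasi-free approximation and central limit theorem'', arXiv:1609.08582.
\bibitem{BL} J. Boursier and T. Lebl\'e, ``Existence of a fluid phase for the two-dimensional
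one-component plasma'', arXiv:2611.17174.
\bibitem{FSi} P. J. Forrester and C. D. Sinclair, ``A generalized plasma and interpolation
between classical random matrix ensembles'', arXiv:1012.0597.
\bibitem{gap} OpenAI, ``A Fock-space inequality and the Laughlin spectral gap'', preprint
(September 2026), github.com/openai/math.
\bibitem{DK} F. Dupont and S. Klevtsov, ``Chern classes of Laughlin bundles on the quasihole
moduli space'', arXiv:2605.18089.
\bibitem{KT} J. M. Kosterlitz and D. J. Thouless, J. Phys. {\bf C6} (1973) 1181.
\bibitem{FS} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. {\bf 81} (1981) 527.
\bibitem{NK} D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. {\bf 39} (1977) 1201.
\bibitem{MR} A. C. Maggs and V. Rossetto, Phys. Rev. Lett. {\bf 88} (2002) 196402.
\bibitem{AKM} S. Armstrong, T. Kuusi and J.-C. Mourrat, {\em Quantitative Stochastic
Homogenization and Large-Scale Regularity} (Springer, 2019).
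\bibitem{Ameur} Y. Ameur, Commun. Math. Phys. {\bf 359} (2018) 1079.
\bibitem{Thoma} E. Thoma, ``Overcrowding and separation estimates for the Coulomb gas'',
Commun. Pure Appl. Math. {\bf 77} (2024).
\bibitem{local} R. Bauerschmidt, P. Bourgade, M. Nikula and H.-T. Yau, Commun. Math. Phys.
{\bf 356} (2017) 189; S. Armstrong and S. Serfaty, Ann. Probab. {\bf 49} (2021) 46.
\bibitem{QJM} X. Qiu, R. Joynt and A. H. MacDonald, Phys. Rev. {\bf B40} (1989) 11943;
J. D. Naud, L. P. Pryadko and S. L. Sondhi, Phys. Rev. Lett. {\bf 85} (2000) 5408.
\end{thebibliography}
\end{document}
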